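\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short disproof of the strong union of balls conjecture]{A short disproof of the strong version of the union of uniform closed balls conjecture in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nour recently proved that, for every $n\geq3$ and $\varepsilon>0$, some compact subset of $\mathbb R^n$ with the interior $r$-sphere condition has a point that is covered by no contained ball of radius $(1/2+\varepsilon)r$. This refutes the strong version of the union of uniform closed balls conjecture. We give a short proof of his theorem. One formula defines the set in all dimensions, and the verification rests on one elementary inequality, applied twice. No simplex geometry is needed.
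\end{abstract}
\maketitle

\section{Introduction and main result}

Fix $r>0$, and let $\overline B(c;r)$ be the closed ball of center $c$ and radius $r$. A nonempty closed set $S\subset\mathbb R^n$ has the \emph{interior $r$-sphere condition} when each of its boundary points lies on the boundary of some ball $\overline B(c;r)\subset S$.

Such a set need not be a union of closed balls of radius $r$, as Nour, Stern, and Takche observed in 2009 \cite[Example~4.1]{NST2009}. They conjectured that some smaller common radius always works, and in 2011 they proved that $r/2$ does \cite{NST2011JCA}. They also found an example, built on a regular simplex, in which no radius larger than
\[
\rho_n(r)=\frac{nr}{2\sqrt{n^2-1}}
\]
works \cite[Example~2]{NST2011DCDS}. The \emph{strong version} of their conjecture \cite[Conjecture~3]{NST2011DCDS} asserts that $S$ is always a union of closed balls of radius $\rho_n(r)$.

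The strong version was settled in 2026. Nour and Takche proved it for $n=2$ \cite[Theorem~1.4]{NTplane}, and Nour disproved it for all $n\geq3$ \cite{Nour}. Our aim is to give a simpler proof of the latter result. As in \cite{Nour}, let $R_{\max}(S,x)$ be the supremum of the radii of the closed balls that contain $x$ and are contained in $S$.

\begin{theorem}[{Nour \cite[Theorem~1.1]{Nour}}]\label{thm:main}
For all $n\geq3$, $r>0$, and $\varepsilon>0$, there is a compact set $S\subset\mathbb R^n$ with the interior $r$-sphere condition such that $0\in S$ and
\[
R_{\max}(S,0)<\left(\frac12+\varepsilon\right)r.
\]
Hence the strong conjecture fails for each $n\geq3$, and in each of these dimensions no radius larger than $r/2$ works for all compact sets.
\end{theorem}

The proof in \cite{Nour} has two parts. The first attaches a set to any simplex with concentric insphere and circumsphere, and analyzes it by means of the facet normals and the bound $1/n$ on the ratio of the two radii. The second produces arbitrarily flat simplices of this kind, by deforming a regular simplex in a hyperplane of $\mathbb R^{n+1}$ with a projection defined through trigonometric sums.

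We replace the vertices of the simplex by two spheres, of dimensions $n-3$ and $0$, placed at opposite heights. The support function of this configuration is the maximum of two explicit terms, and Lemma~\ref{lem:support} bounds it from below in a few lines. Applied to the centers of the large balls in our set, the lemma gives the sphere condition. Applied to the points where the complement comes closest to the origin, it gives the bound on $R_{\max}$. The configuration can be flattened at will, so the second part of the earlier proof has no counterpart here.

The underlying geometric idea is not ours. A central ball surrounded by larger balls orthogonal to it already appears in \cite{NST2011DCDS}. The idea of flattening the configuration is Nour's, and the three steps in the proof of Theorem~\ref{thm:radius} follow the outline of \cite[Theorem~2.3]{Nour}. For $n=3$ our sets are in fact among his; see Remark~\ref{rem:compare}. What we add is the two-sphere description, which works unchanged in every dimension, and the short verification that it allows. No earlier result is used in the proof.

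We give the central ball radius $1$ and rescale only at the end. Section~\ref{construction} defines the set and estimates its covering radius. Section~\ref{higher} deduces Theorem~\ref{thm:main} and compares the examples with those of \cite{Nour}.

\section{The two-sphere construction and its covering radius}\label{construction}

Let $n\geq3$. We use the Euclidean inner product and norm, and write points of $\mathbb R^n$ as $w=(x,y,z)\in\mathbb R^{n-2}\times\mathbb R\times\mathbb R$. For $\alpha,\beta>0$, consider the compact set
\[
E(\alpha,\beta)=\{(x,0,\beta):\|x\|=\alpha\}\cup\{(0,y,-\beta):|y|=\alpha\}.
\]
Its first piece is nonempty because $n\geq3$.

\begin{lemma}\label{lem:support}
For each $w\in\mathbb R^n$ there is $e\in E(\alpha,\beta)$ such that
\[
\|w\|\leq\sqrt{\frac4{\alpha^2}+\frac1{\beta^2}}\;\langle w,e\rangle.
\]
\end{lemma}

\begin{proof}
The maximum of $\langle w,e\rangle$ over $e\in E(\alpha,\beta)$ is
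\[
m=\max\{\alpha\|x\|+\beta z,\ \alpha|y|-\beta z\}.
\]
Clearly $\beta|z|\leq m$, and adding the two entries gives $\alpha(\|x\|+|y|)\leq2m$. Hence $m\geq0$ and
\[
\|w\|^2\leq(\|x\|+|y|)^2+z^2\leq\left(\frac4{\alpha^2}+\frac1{\beta^2}\right)m^2.\qedhere
\]
\end{proof}

Fix $a,b>0$ with $a^2+b^2=1$, and put
\[
P=E(a,b),\qquad C=-E\left(\frac2a,\frac1b\right),\qquad
L=\sqrt{\frac4{a^2}+\frac1{b^2}},\qquad \sigma=\sqrt{L^2-1}.
\]
Our set is
\[
K=\overline B(0;1)\cup\bigcup_{c\in C}\overline B(c;\sigma).
\]
The points of $P$ have norm $1$ and those of $C$ have norm $L$. So, for $c\in C$,
\begin{equation}\label{eq:ball}
w\in\overline B(c;\sigma)\quad\Longleftrightarrow\quad\|w\|^2+1\leq2\langle w,c\rangle.
\end{equation}

\begin{theorem}\label{thm:radius}
The set $K$ is compact, has the interior $\sigma$-sphere condition, and satisfies $R_{\max}(K,0)\leq L/2+1$.
\end{theorem}

\begin{proof}
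Since $C$ is compact, so are $C+\overline B(0;\sigma)$ and $K$.

\smallskip
\emph{Step 1: the sphere condition.} Let $\|w\|=1$. For $(\alpha,\beta)=(2/a,1/b)$, the constant in Lemma~\ref{lem:support} is $\sqrt{a^2+b^2}=1$. Applying the lemma to $-w$, we find $c\in C$ with $\langle w,c\rangle\geq1$, and \eqref{eq:ball} gives $w\in\overline B(c;\sigma)$. Thus the balls of radius $\sigma$ cover the unit sphere, and hence all of $K$ outside the open unit ball. In particular, each boundary point of $K$ belongs to one of them. It lies on the boundary of that ball, since it is not interior to $K$.

\smallskip
\emph{Step 2: $sp\notin K$ for all $p\in P$ and $s>1$.} Let $c\in C$. If the last coordinates of $p$ and $c$ have the same sign, then $\langle p,c\rangle=b\cdot(1/b)=1$. If they have opposite signs, then $\langle p,c\rangle\leq a\cdot(2/a)-b\cdot(1/b)=1$. In both cases,
\[
2\langle sp,c\rangle\leq2s<s^2+1=\|sp\|^2+1,
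\]
so $sp\notin\overline B(c;\sigma)$ by \eqref{eq:ball}. Also $sp\notin\overline B(0;1)$.

\smallskip
\emph{Step 3: the covering radius.} Suppose that $0\in\overline B(w;T)\subset K$. By Step~2, $T<\|w-sp\|$ for $p\in P$ and $s>1$. Letting $s\downarrow1$, we get
\begin{equation}\label{eq:closer}
\|w\|\leq T\leq\|w-p\|\qquad\text{for all }p\in P.
\end{equation}
Squaring the outer terms gives $\langle w,p\rangle\leq1/2$ for all $p\in P$. Lemma~\ref{lem:support}, now with $(\alpha,\beta)=(a,b)$, yields $\|w\|\leq L/2$. Therefore $T\leq\|w\|+\|p\|\leq L/2+1$.
\end{proof}

\section{Compact counterexamples in dimensions three and higher}\label{higher}

It remains to take $b$ small and rescale.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $0<b<\min\{1,2\varepsilon/3\}$, let $a=\sqrt{1-b^2}$, and set $S=(r/\sigma)K$. By Theorem~\ref{thm:radius}, this is a compact set with the interior $r$-sphere condition, and it contains $0$. We have $L\leq\sigma+1$, and $\sigma\geq1/b$ because $4/a^2>1$. Hence
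\[
\frac{R_{\max}(S,0)}r\leq\frac{L/2+1}{\sigma}\leq\frac12+\frac3{2\sigma}\leq\frac12+\frac{3b}2<\frac12+\varepsilon.
\]
Given $\kappa>1/2$, the choice $\varepsilon=\kappa-1/2$ produces a compact set with the interior $r$-sphere condition that is not a union of closed balls of radius $\kappa r$. The case $\kappa=\rho_n(1)$ refutes the strong conjecture.
\end{proof}

The following remarks are not needed for the proof.

\begin{remark}\label{rem:compare}
For $n=3$, the four points of $P$ are the vertices of a tetrahedron whose faces lie in the planes $\langle\cdot,c\rangle=1$, $c\in C$, all at distance $1/L$ from the origin. Then $K/\sigma$ is the set that \cite[Section~2]{Nour} attaches to this tetrahedron, and $b=1/3$ gives \cite[Example~2.6]{Nour} up to an isometry. For $n\geq4$, a point $(x,y,z)$ belongs to $K$ exactly when $(\|x\|,y,z)$ belongs to the three-dimensional set. So we raise the dimension by revolving that set about a plane of symmetry. This preserves compactness, unlike the Cartesian product in \cite[Remark~3.3]{Nour}. For $n\geq4$ we use infinitely many balls, whereas the compact sets of \cite{Nour} are unions of $n+2$ balls; Theorem~\ref{thm:main} places no restriction on this number.
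\end{remark}

\begin{remark}
The argument for the exact radius in \cite[Theorem~2.3]{Nour} also applies to $K$, and gives $R_{\max}(K,0)=L/2$. In Step~3, put $t=\|w\|\in[0,L/2]$. Lemma~\ref{lem:support} and \eqref{eq:closer} give $T^2\leq t^2-2t/L+1$. The right side is convex in $t$, with endpoint values $1$ and $L^2/4>1$, so $T\leq L/2$. Conversely, for $c\in C$, the ball $\{w:\|w\|^2\leq\langle w,c\rangle\}$ has radius $L/2$ and contains $0$. It lies in $K$, since each of its points of norm greater than $1$ satisfies the inequality in \eqref{eq:ball}.
\end{remark}

\section*{Use of artificial intelligence tools}
This note was written by an AI assistant (Claude, Anthropic). None of its proofs depends on machine computation.

\end{document}
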